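\documentclass[12pt,a4paper]{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\F{\mathbf{F}}
\def\R{\mathbf{R}}
\def\ep{\varepsilon}
\def\ff{\varphi}
\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\rank{\operatorname{rank}}
\def\loc{\mathrm{loc}}

\title[A variational proof for singular Hessian minors]
{A variational proof of the approximation by functions with singular Hessian minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\le p<k\le n$. Liu, Mal\'y and Pakzad proved that every $u\in W^{2,p}$ is a weak limit of functions whose Hessians have rank less than $k$ almost everywhere, with convergence in $C^{1,\alpha}$ if $u$ is in the little H\"older class. We give a short self-contained proof, valid on any open set. The approximating functions are the almost minimizers, in the sense of Ekeland, of one explicit energy, and the rank inequality is their Weierstrass condition.
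\end{abstract}
\maketitle

\section{Introduction}

The rigidity of solutions to the degenerate Monge--Amp\`ere equation $\det D^2f=0$ depends on the integrability of the Hessian. The same is true of the more general condition
\begin{equation}\label{rik}
\rank D^2f(x)<k\qquad\text{for a.e. }x\in\Omega,
\end{equation}
where $\Omega\subset\rn$ and $2\le k\le n$. In the plane, solutions of class $W^{2,\infty}$ are developable by Kirchheim \cite{Kir}, and so are those of class $W^{2,2}$ by Pakzad \cite{Pak}. Jerrard and Pakzad \cite{JP} obtained a weak form of developability for $W^{2,p}$ solutions of \eqref{rik} whenever $p\ge k$. For $p<k$, on the other hand, there are strictly convex solutions, found by Liu and Mal\'y \cite{LM} and independently by Faraco, Mora-Corral and Oliva \cite{FMO}. Liu, Mal\'y and Pakzad \cite{LMP} then showed that in this range solutions approximate every function. The purpose of this note is to give a short proof of their theorem, in the following form.

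\begin{thm}\label{t:main}
Let $2\le k\le n$, $1\le p<k$ and $0<\beta<1$. Let $\Omega\subset\rn$ be open and $u\in W^{2,p}(\Omega)$. Then there are $u_j\in W^{2,p}(\Omega)$ such that
\begin{enumerate}
\item[(i)] $\rank D^2u_j<k$ a.e.\ in $\Omega$;
\item[(ii)] $u_j\to u$ weakly in $W^{2,p}(\Omega)$;
\item[(iii)] the functions $u_j-u$, extended by zero, lie in $C^{1,\beta}(\rn)$ and tend to $0$ in that space.
\end{enumerate}
In particular, if $u\in c^{1,\alpha}(\overline\Omega)$ and $0<\alpha<\beta$, then $u_j\in c^{1,\alpha}(\overline\Omega)$ and $u_j\to u$ in $c^{1,\alpha}(\overline\Omega)$.
\end{thm}

As $\beta$ is arbitrary, this contains \cite[Theorem 1.1]{LMP}. No regularity of $\partial\Omega$ is needed, and (iii) holds even if $u$ is not continuous.

\begin{remark}
The proof in \cite{LMP} extends and smooths $u$, and then inserts a building block from \cite{LM} into ever finer cubes, keeping track of the errors at each stage. None of these steps occurs here. We write down an energy whose rank-one convexity fails, by a definite amount, at every matrix of rank at least $k$. Ekeland's principle provides an almost minimizer close to $u$, and testing it with a single plane wave gives \eqref{rik}. The only iteration is the abstract one in the few lines that prove Ekeland's principle, which we include. In exchange, our solutions are not explicit, and we say nothing about the Hessian measures of \cite[Section 8]{LMP}.
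\end{remark}

\begin{remark}
The ingredients have a history. The nonconvex part of our energy is a variant of the quantity $S_k(\sigma_1,\dots,\sigma_n)^{p/k}$ used in \cite{LM,LMP}, where $S_k$ is the $k$-th elementary symmetric function and $\sigma_i$ are the singular values. Splitting a singular value $\sigma$ into $0$ and $2\sigma$ is the first step of the staircase laminate in \cite{FMO}. The idea that a map which admits no further oscillation must solve the inclusion underlies the Baire category method \cite{DM,Kir}; see also Bressan \cite{Bre} for a version based on optimization, for ordinary differential inclusions. Pointwise necessary conditions for almost minimizers go back to Ekeland \cite{Eke}, and plane waves are the classical test for rank-one convexity \cite{Dac}. What we believe to be new is the use of a coercive energy of this kind, together with Ekeland's principle, in place of the construction.
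\end{remark}

The first order problem has been studied by Haj{\l}asz \cite{Haj} and, for prescribed Jacobians, by Koumatos, Rindler and Wiedemann \cite{KRW}. For affine boundary data, Kleiner, M\"uller, Sz\'ekelyhidi and Xie \cite{KMSX} simplified the construction of maps with gradients of low rank. They use a general theory of staircase laminates and lower the rank one unit at a time. Our argument needs no such theory, and it also gives the first order result of \cite{LMP}.

\begin{thm}\label{t:first}
Theorem \ref{t:main} remains true for mappings $u\colon\Omega\to\rn$ if $D^2$, $W^{2,p}$, $C^{1,\beta}$, $c^{1,\alpha}$ are replaced by $D$, $W^{1,p}$, $C^{0,\beta}$, $c^{0,\alpha}$.
\end{thm}

\section{Preliminaries}

\subsection{Singular values}
Every real $n\times n$ matrix can be written as
\begin{equation}\label{svd}
\A=\sum_{i=1}^n\sigma_i\,a_i\otimes e_i,\qquad \sigma_1\ge\dots\ge\sigma_n\ge0,
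\end{equation}
with orthonormal bases $(a_i)$ and $(e_i)$. If $\A$ is symmetric, we take $a_i=\pm e_i$. The singular values $\sigma_i=\sigma_i(\A)$ are continuous in $\A$, and $\sigma_1$ is the operator norm $\|\A\|$. Moreover, $\rank\A<k$ if and only if $\sigma_k=0$.

\subsection{Little H\"older spaces}\label{s:holder}
The space $c^{1,\alpha}(\overline\Omega)$ consists of those $f\in C^{1,\alpha}(\overline\Omega)$ for which $|Df(x)-Df(y)|=o(|x-y|^\alpha)$ uniformly as $|x-y|\to0$. It carries the norm of $C^{1,\alpha}(\overline\Omega)$. For $\alpha<\beta$, restriction maps $C^{1,\beta}(\rn)$ continuously into $c^{1,\alpha}(\overline\Omega)$.

\subsection{Ekeland's principle}
We use the following form of the principle from \cite{Eke}, and recall its standard proof.

\begin{lemma}\label{l:ekeland}
Let $X$ be a Banach space and let $I\colon X\to[0,\infty]$ be lower semicontinuous with $I(0)<\infty$. Then there is $\psi\in X$ such that
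\begin{align}
I(\psi)+\|\psi\|_X&\le I(0),\label{ek1}\\
I(\psi)&\le I(\psi+\ff)+\|\ff\|_X\qquad\text{for all }\ff\in X.\label{ek2}
\end{align}
\end{lemma}

\begin{proof}
For $I(\xi)<\infty$ let $S(\xi)=\{\zeta: I(\zeta)+\|\zeta-\xi\|_X\le I(\xi)\}$. This set is closed and contains $\xi$, and $\zeta\in S(\xi)$ implies $S(\zeta)\subset S(\xi)$. Let $\xi_0=0$ and choose $\xi_{m+1}\in S(\xi_m)$ with $I(\xi_{m+1})\le\inf_{S(\xi_m)}I+2^{-m}$. Every $\zeta\in S(\xi_{m+1})$ satisfies $\|\zeta-\xi_{m+1}\|_X\le I(\xi_{m+1})-I(\zeta)\le2^{-m}$. So the nested sets $S(\xi_m)$ have exactly one common point $\psi$. Now $\psi\in S(0)$ gives \eqref{ek1}, and $S(\psi)=\{\psi\}$ gives \eqref{ek2}.
\end{proof}

\section{The energy}

Fix $q$ with $p<q<k$. For $1\le r<k$ put
\[
E_r(\A)=\sum_{i=1}^n\sigma_i^r+\frac{2^r+1}{2-2^{r/k}}\sum_{i_1<\dots<i_k}(\sigma_{i_1}\cdots\sigma_{i_k})^{r/k},
\]
and let $W=E_1+E_q$. The denominator is positive because $r<k$. The function $W$ is continuous, and
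\begin{equation}\label{growth}
\|\A\|^q\le W(\A)\le C(1+\|\A\|^q).
\end{equation}
Define
\[
\Delta(\A,\B)=W(\A+\B)+W(\A-\B)-2W(\A)+2\|\B\|.
\]
Then $\Delta$ is continuous, even in $\B$, and $\Delta(\A,0)=0$. Also
\begin{equation}\label{dom}
|\Delta(\A,\B)|\le C(1+\|\A\|^q+\|\B\|^q).
\end{equation}

\begin{lemma}\label{l:split}
If $\A$ is as in \eqref{svd} and $\B=\sigma_k\,a_k\otimes e_k$, then $\Delta(\A,\B)\le-\sigma_k$.
\end{lemma}

\begin{proof}
Up to their order, the singular values of $\A+\B$ and $\A-\B$ are those of $\A$ with $\sigma_k$ replaced by $2\sigma_k$ and by $0$, respectively. Let $P_r$ be the sum of those terms $(\sigma_{i_1}\cdots\sigma_{i_k})^{r/k}$ in which the index $k$ occurs. Then $P_r\ge(\sigma_1\cdots\sigma_k)^{r/k}\ge\sigma_k^r$, and so
\[
E_r(\A+\B)+E_r(\A-\B)-2E_r(\A)=(2^r-2)\sigma_k^r-(2^r+1)P_r\le-3\sigma_k^r.
\]
Add these inequalities for $r=1$ and $r=q$, and note that $\|\B\|=\sigma_k$.
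\end{proof}

\section{The almost minimizer}\label{s:min}

We measure Hessians relative to that of $u$. Set
\[
w(x)=\|D^2u(x)\|+\exp(-|x|),\qquad d\mu=w^p\,dx\quad\text{on }\Omega.
\]
The measure $\mu$ is finite and has the same null sets as Lebesgue measure, and $1/w$ is bounded on compact sets. (The weight is needed only for $p=1$ and for unbounded $\Omega$. Otherwise one could take $w=1$ and $q=p$.)

Fix $j\in\mathbb N$ and write
\[
N(\psi)=\|\psi\|_{C^{1,\beta}(\rn)}+\|\psi\|_{W^{1,p}(\Omega)}.
\]
Let $X$ be the space of all $\psi\in C^{1,\beta}(\rn)\cap W^{2,1}_{\loc}(\Omega)$ that vanish outside $\Omega$ and have finite norm
\[
\|\psi\|_X=\int_\Omega\frac{\|D^2\psi\|}{w}\,d\mu+jN(\psi).
\]
Since $w^{p-1}$ is locally bounded away from zero, the first term controls $D^2\psi$ in $L^1_{\loc}(\Omega)$. Hence $X$ is complete. Consider the functional
\[
I(\psi)=\int_\Omega W\Bigl(\frac{D^2u+D^2\psi}{w}\Bigr)\,d\mu,\qquad\psi\in X.
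\]
A sequence converging in $X$ has a subsequence whose Hessians converge a.e., so $I$ is lower semicontinuous by Fatou's lemma. The number $I(0)$ does not depend on $j$, and it is finite because $\|D^2u\|\le w$.

Let $\psi_j$ be the function given by Lemma \ref{l:ekeland}, and set
\[
u_j=u+\psi_j,\qquad \F_j=\frac{D^2u_j}{w}.
\]
By \eqref{ek1} and \eqref{growth},
\begin{equation}\label{bounds}
N(\psi_j)\le\frac{I(0)}{j},\qquad\int_\Omega\|\F_j\|^q\,d\mu\le I(0).
\end{equation}

\section{The rank property}\label{s:rank}

\begin{lemma}\label{l:rank}
For each $j$ we have $\rank D^2u_j<k$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
{\sc Step 1.} Let $h$ be the $2$-periodic function with $h(t)=\frac12t(1-|t|)$ on $[-1,1]$. It is of class $C^{1,1}$, and $h''=\pm1$ a.e. Given $\eta\in C_c^\infty(\Omega)$ and a unit vector $e$, let
\[
\ff_m(x)=m^{-2}\,\eta(x)\,h(m\,e\cdot x),\qquad m\in\mathbb N.
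\]
Then $\ff_m\in X$, $|\ff_m|+|D\ff_m|\le C/m$, and a.e.
\[
D^2\ff_m=h''(m\,e\cdot x)\,(\eta\,e\otimes e+\R_m),\qquad\|\R_m\|\le C/m,
\]
with $C$ independent of $m$. Thus $|D\ff_m(x)-D\ff_m(y)|\le C\min\{1/m,|x-y|\}$, and so $N(\ff_m)\le Cm^{\beta-1}\to0$.

Apply \eqref{ek2} to $\ff_m$ and to $-\ff_m$, and add the two inequalities. Since $\Delta$ is even in its second argument, the oscillating sign $h''$ drops out:
\[
0\le\int_\Omega\Delta\Bigl(\F_j,\frac{\eta\,e\otimes e+\R_m}{w}\Bigr)\,d\mu+2jN(\ff_m).
\]
The second argument of $\Delta$ is uniformly bounded, as $1/w$ is bounded on the support of $\eta$. By \eqref{dom} and \eqref{bounds}, dominated convergence applies as $m\to\infty$ and gives
\begin{equation}\label{weier}
\int_\Omega\Delta\Bigl(\F_j,\frac{\eta}{w}\,e\otimes e\Bigr)\,d\mu\ge0.
\end{equation}

{\sc Step 2.} Let $t\in\er$ and let $K\subset\Omega$ be compact. In \eqref{weier} let $\eta\to t\chi_K$ pointwise and boundedly, with supports in a fixed compact subset of $\Omega$. By dominated convergence again, $\int_K\Delta(\F_j,\frac tw\,e\otimes e)\,d\mu\ge0$. As $K$ is arbitrary,
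\[
\Delta\Bigl(\F_j(x),\frac{t}{w(x)}\,e\otimes e\Bigr)\ge0\qquad\text{for a.e. }x\in\Omega.
\]
Outside one null set this holds for a countable dense set of pairs $(t,e)$, and then for all pairs by continuity. At a point $x$ outside that null set the matrix $\F_j(x)$ is symmetric, so we can choose $(t,e)$ to make the second argument equal to the matrix $\B$ of Lemma \ref{l:split} for $\A=\F_j(x)$. We obtain $0\le-\sigma_k(\F_j(x))$, that is, $\rank D^2u_j(x)<k$.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:first}}\label{s:concl}

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemma \ref{l:rank} gives (i). The first bound in \eqref{bounds} gives (iii), and also $u_j\to u$ in $W^{1,p}(\Omega)$. The last assertion of the theorem follows from (iii) and Section \ref{s:holder}.

It remains to prove (ii). Since $\|w\F\|_{L^p(\Omega)}=\|\F\|_{L^p(\mu)}$ and $\mu$ is finite, multiplication by $w$ is a bounded linear map from $L^q(\mu)$ to $L^p(\Omega)$. In particular $D^2u_j=w\F_j\in L^p(\Omega)$, so $u_j\in W^{2,p}(\Omega)$. By \eqref{bounds}, $(\F_j)$ is bounded in the reflexive space $L^q(\mu)$. Hence every subsequence of $(D^2u_j)$ has a further subsequence that converges weakly in $L^p(\Omega)$, also when $p=1$. The limit must be $D^2u$, because $u_j\to u$ in distributions. Therefore $u_j\to u$ weakly in $W^{2,p}(\Omega)$.
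\end{proof}

\begin{proof}[Proof of Theorem \ref{t:first}]
Repeat the argument with $\rn$-valued maps, lowering by one the order of every derivative and function space. In particular, $N(\psi)=\|\psi\|_{C^{0,\beta}(\rn)}+\|\psi\|_{L^p(\Omega)}$. In Section \ref{s:rank} take two unit vectors $a$, $e$ and
\[
\ff_m(x)=m^{-1}\,\eta(x)\,h'(m\,e\cdot x)\,a.
\]
Then $N(\ff_m)\to0$ and $D\ff_m=h''(m\,e\cdot x)(\eta\,a\otimes e+\R_m)$ with $\|\R_m\|\le C/m$. So $a\otimes e$ takes the place of $e\otimes e$, and Step 2 is applied to triples $(t,a,e)$. Since Lemma \ref{l:split} holds for all matrices, nothing else changes.
\end{proof}

\end{document}
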